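\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cone}{\overline{\Gamma}^{*}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity Region of Distributed Multi-User Secret Sharing with Arbitrary Privacy Constraints, Stragglers and Adversarial Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed multi-user secret sharing, a master node encodes $K$ independent messages into $N$ storage nodes, and each user recovers its message from a prescribed set of nodes. The capacity region is known for a few specific privacy conditions, provided that every node answers correctly. We treat arbitrary privacy conditions, together with $s$ stragglers and $t$ adversarial nodes. When $s=t=0$, the region is an explicit polytope, and one linear code minimizes the leakage of every set of messages to every set of nodes simultaneously. For all $s$ and $t$, we characterize the region exactly in terms of almost entropic functions, with zero leakage and vanishing error probability. We then show that this characterization cannot be made explicit. As soon as one node may straggle or lie, under either of the two standard privacy conditions, the almost entropic cone on any number of variables can be read off from an affine slice of a capacity region. Consequently, the region need not be a polytope, linear codes do not achieve it, and membership in it is undecidable.
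\end{abstract}

\section{Introduction}

A storage service that is shared by many users has to deliver each user's data while hiding it from the others. Secret sharing \cite{shamir,blakley} solves this problem for one message, but running a separate scheme for every user wastes storage. Soleymani and Mahdavifar \cite{SM} therefore introduced distributed multi-user secret sharing (DMUSS), in which a master node encodes all messages jointly and user $k$ reads a subset $\A_k$ of the storage nodes.

Khalesi, Mirmohseni and Maddah-Ali \cite{KMM} found the capacity region for arbitrary access sets under \emph{weak privacy}, where each message is hidden individually from every other user. The region is given by
\begin{equation}\label{eq:KMM}
R_k\le|\A_k\setminus\A_j|\quad(j\ne k),\qquad \sum_{k\in T}R_k\le\Big|\bigcup_{k\in T}\A_k\Big|\quad(T\subseteq[K]).
\end{equation}
Wu, Liu and Kang \cite{WLK} found the region under \emph{perfect privacy}, where all other messages are hidden jointly from each user. Chigullapally \emph{et al.} \cite{CAKL} extended \eqref{eq:KMM} to users who request several messages. All three results assume that every node answers correctly. The problem with stragglers or adversarial nodes was proposed in the conclusion of \cite{KMM}.

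One might expect a straggler to cost each user one unit of rate. The following example shows that it can cost more.

\begin{example}\label{ex:1}
Consider weak privacy with $14$ nodes and the access sets
\[
\A_1=\{1,\dots,5\},\qquad \A_k=\{k-1,k,2k+2,2k+3\}\ \ (2\le k\le5),\qquad \A_6=\{6,\dots,14\}.
\]
The tuple $(3,2,2,2,2,1)$ satisfies \eqref{eq:KMM}. However, $(2,1,1,1,1,0)$ is not achievable if one node may fail to answer. To see this, condition on the shares that user 6 reads. For $2\le k\le5$, message $k$ is still uniform, and it is determined by node $k-1$ alone and by node $k$ alone. Since its rate is $1$, it also determines both of these shares, up to negligible entropy. Nodes $1,\dots,5$ thus carry only one unit of conditional entropy in total. Message 1 must be hidden from user 6, so $R_1\le1$.
\end{example}

In this paper, we study DMUSS with an arbitrary list of privacy requirements, $s$ stragglers and $t$ adversarial nodes. Without faulty nodes, we give an explicit region that contains those of \cite{KMM,WLK,CAKL} as special cases, and we find the optimal leakage (Theorem~\ref{thm:1}). With faulty nodes, we give an exact characterization in terms of almost entropic functions (Theorem~\ref{thm:2}). It is natural to ask for a formula like \eqref{eq:KMM} in this case too. We show that none exists, even with one straggler and the privacy condition of \cite{KMM} (Theorem~\ref{thm:3} and Corollary~\ref{cor:1}).

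Several ideas that we use come from earlier work. The proof of Theorem~\ref{thm:1} extends the method of \cite{WLK}, which chooses generic decoding matrices and applies a matching theorem. Entropic descriptions of rate regions are known in network coding \cite{YYZ}. For wiretap networks, Jalali and Ho \cite{JH} gave entropic inner and outer bounds and showed that weak and strong secrecy give the same region. Theorem~\ref{thm:2} achieves leakage that is exactly zero, as the DMUSS model demands. For this we correct almost independent marginals, in the spirit of \cite{AGM}. Chan and Grant \cite{CG} embedded entropy cones in network coding problems, and Li \cite{Li} proved that solvability of such problems is undecidable. Those constructions can prescribe what each intermediate node sees and which messages each receiver demands. In DMUSS the encoder sees everything and each message has one receiver, so Theorem~\ref{thm:3} needs different constructions. The undecidability in Corollary~\ref{cor:1} then rests on a theorem of Yashfe \cite{Yashfe}.

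\noindent{\bf Notations:}
We write $[n]=\{1,\dots,n\}$, $Y_E=(Y_n)_{n\in E}$, $R(T)=\sum_{k\in T}R_k$ and $\A(T)=\bigcup_{k\in T}\A_k$. The all-one vector is $\mathbf 1$. A prime power $q$ is fixed, and logarithms are to base $q$. A function on the subsets of a finite set is \emph{almost entropic} if it is a limit of joint entropy functions of finitely valued random variables. On the ground set $[m]$, these functions form a closed convex cone $\cone_m\subseteq\mathbb R^{2^m-1}$ \cite{Yeung}. For such a function $g$, we put $g(\alpha|\beta)=g(\alpha\cup\beta)-g(\beta)$ and $I_g(\alpha;\beta|\gamma)=g(\alpha|\gamma)-g(\alpha|\beta,\gamma)$. These quantities satisfy the usual Shannon inequalities. The function $g(\cdot|\beta)$ is again almost entropic, because a conditional entropy function is a convex combination of entropy functions.

\section{System Model}

There are $N$ storage nodes and $K$ users, and user $k$ has the access set $\A_k\subseteq[N]$. The messages $W_1,\dots,W_K$ are independent, and $W_k$ is uniform on $\mathrm{GF}(q)^{r_k}$.

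\textbf{Placement and retrieval phases}:
Using the messages and private randomness, the master node stores a share $Y_n\in\mathrm{GF}(q)^M$ in each node $n$. User $k$ then receives the shares of a set $D\subseteq\A_k$ with $|\A_k\setminus D|\le s$. The missing nodes are the \emph{stragglers}. Up to $t$ of the received shares may have been altered by an adversary who knows all messages and shares. The user knows $D$, but not which shares were altered.

\textbf{Correctness and privacy conditions}:
Let $P_e$ be the probability that the messages and shares are such that some user decodes wrongly under some admissible choice of stragglers and alterations. A \emph{privacy pattern} is any family $\PP$ of pairs $(S,E)$ with $S\subseteq[K]$ and $E\subseteq[N]$. It imposes the condition
\begin{equation}\label{eq:priv}
I(W_S;Y_E)=0,\qquad\forall (S,E)\in\PP.
\end{equation}
Weak and perfect privacy are the patterns
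\[
\PP_{\rm w}=\{(\{k\},\A_j):j\ne k\},\qquad \PP_{\rm p}=\{([K]\setminus\{k\},\A_k):k\in[K]\}.
\]
Other patterns describe colluding users and outside eavesdroppers. We write $\PP^+=\PP\cup\{([K],\emptyset)\}$.

\begin{definition}
A tuple $\R=(R_1,\dots,R_K)$ is \emph{achievable} if there is a sequence of codes, each satisfying \eqref{eq:priv}, with $M\to\infty$, $r_k/M\to R_k$ and $P_e\to0$. The \emph{capacity region} $\C_{s,t}(\PP)$ is the closure of the set of achievable tuples.
\end{definition}

The region studied in \cite{KMM} is $\C_{0,0}(\PP_{\rm w})$. A code is \emph{linear} if its messages and shares are linear functions of a uniformly random vector over a finite field.

\section{Main Results: The Capacity Region with and without Faulty Nodes}

For $\R\ge0$, $S\subseteq[K]$ and $E\subseteq[N]$, define
\[
\lambda_\R(S,E)=\max_{T\subseteq S}\big(R(T)-|\A(T)\setminus E|\big).
\]
This is nonnegative, since $T$ may be empty. The cutset condition in \eqref{eq:KMM} says that $\lambda_\R([K],\emptyset)=0$.

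\begin{theorem}\label{thm:1}
Let $s=t=0$. For every pattern $\PP$, the region $\C_{0,0}(\PP)$ consists of the tuples $\R\ge0$ such that
\begin{equation}\label{eq:poly}
R(T)\le|\A(T)\setminus E|,\qquad\forall(S,E)\in\PP^+,\ \forall T\subseteq S.
\end{equation}
Moreover, for every rational $\R\ge0$ satisfying the cutset condition, there are linear codes with arbitrarily large $M$, $r_k=MR_k$ and $P_e=0$ such that
\begin{equation}\label{eq:leak}
I(W_S;Y_E)=M\lambda_\R(S,E),\qquad\forall S\subseteq[K],\ \forall E\subseteq[N].
\end{equation}
Any sequence of codes with rates tending to $\R$ and $P_e\to0$ has $I(W_S;Y_E)\ge M\lambda_\R(S,E)-o(M)$ for all $S,E$.
\end{theorem}

\begin{theorem}\label{thm:2}
For all $s,t\ge0$ and every pattern $\PP$, a tuple $\R$ lies in $\C_{s,t}(\PP)$ if and only if there is an almost entropic function $g$ on the symbols $W_1,\dots,W_K,Y_1,\dots,Y_N$ such that
\begin{align}
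g(Y_n)&\le1, && n\in[N],\label{eq:g1}\\
g(W_S)&=R(S), && S\subseteq[K],\label{eq:g2}\\
g(W_k|Y_D)&=0, && k\in[K],\ D\subseteq\A_k,\ |\A_k\setminus D|\le s+2t,\label{eq:g3}\\
g(W_S|Y_E)&=R(S), && (S,E)\in\PP.\label{eq:g4}
\end{align}
The region does not change if \eqref{eq:priv} is relaxed to $I(W_S;Y_E)=o(M)$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $s+t\ge1$, and let $\PP$ denote either weak privacy or perfect privacy. For every $m\ge1$, one can compute access sets $\A_1,\dots,\A_K$ and an affine map $h\mapsto\R(h)$ with integer coefficients such that, for all $h\in[0,1]^{2^m-1}$,
\[
\R(h)\in\C_{s,t}(\PP)\iff h\in\cone_m .
\]
\end{theorem}

\begin{corollary}\label{cor:1}
Fix $s,t$ with $s+t\ge1$, and fix either weak or perfect privacy.
\begin{enumerate}
\item No algorithm decides, given access sets and a rational tuple $\R$, whether $\R$ lies in the capacity region.
\item For some access sets, the capacity region is not a polytope.
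\item For some access sets, the capacity region is strictly larger than the closure of the set of tuples achievable by linear codes.
\end{enumerate}
\end{corollary}

Under perfect privacy, the explicit region \eqref{eq:poly} still approximates the capacity region to within $s+2t$ per user.

\begin{proposition}\label{prop:1}
If $\R\ge0$ and $\R+(s+2t)\mathbf 1\in\C_{0,0}(\PP_{\rm p})$, then $\R\in\C_{s,t}(\PP_{\rm p})$.
\end{proposition}

The achievability statements are proved in Section~\ref{sec:ach}. The converse statements and Corollary~\ref{cor:1} are proved in Section~\ref{sec:conv}.

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item Theorem~\ref{thm:1} gives \eqref{eq:KMM} for $\PP_{\rm w}$ and the region of \cite{WLK} for $\PP_{\rm p}$. The pairs $(\{k\},\A(T))$ with $k\notin T$ and $|T|$ fixed give the setting of \cite{CAKL}. The code in \eqref{eq:leak} does not depend on the pattern. It meets every privacy requirement that can be met at its rates.
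\item The pattern $\{([K],E):|E|\le z\}$ gives $R(T)\le\max(|\A(T)|-z,0)$. This is the outer bound of \cite{ACF} for two-layer networks with $z$ wiretapped edges, shown there to be tight for $z=1$, for $K\le3$, and for some special topologies. By Theorem~\ref{thm:1}, it is tight for all two-layer networks.
\item Example~\ref{ex:1} shows that Proposition~\ref{prop:1} is false under weak privacy.
\end{enumerate}
\end{remark}

\section{The Achievability Proofs}\label{sec:ach}

We begin with the classical exchange of one error for two erasures. It allows us to assume $t=0$ in all later proofs.

\begin{lemma}\label{lem:err}
$\C_{s,t}(\PP)=\C_{s+2t,0}(\PP)$. This also holds for linear codes, and under the relaxed privacy condition.
\end{lemma}
\begin{IEEEproof}
Fix an encoder. Call a set of pairs $(w,y)$ \emph{separated} if, for any two members with $w_k\ne w'_k$, the words $y$ and $y'$ differ in more than $s+2t$ positions of $\A_k$. The pairs on which given decoders never fail form a separated set. Otherwise, erasing at most $s$ positions and altering at most $t$ positions in each of $y,y'$ would give user $k$ the same input. Conversely, given a separated set, let user $k$ output $w_k$ for any member that is compatible with its input. This decoder never fails on that set. Hence the least possible $P_e$ depends only on the encoder and on $s+2t$.
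\end{IEEEproof}

\subsection{A Code with Minimum Leakage}\label{sec:lin}

Let $s=0$, and let $\R\ge0$ be rational and satisfy the cutset condition. Choose $M_0$ such that every $M_0R_k$ is an integer. Let $\F=\mathrm{GF}(q^e)$ with $q^e>2^{K+N}$, and put $M=eM_0$. Each share is then a block of $M_0$ symbols of $\F$.

Let $\mathbf D$ be a matrix with a block of $M_0R_k$ rows for each user $k$ and a block of $M_0$ columns for each node $n$. Block $(k,n)$ consists of distinct indeterminates if $n\in\A_k$, and is zero otherwise. Let $\mathbf D_{S,E}$ be the submatrix with the rows of the users in $S$ and the columns of the nodes \emph{outside} $E$. By the deficiency form of Hall's theorem, the largest number of nonzero entries of $\mathbf D_{S,E}$ in distinct rows and columns is
\begin{equation}\label{eq:match}
M_0\min_{T\subseteq S}\big(R(S\setminus T)+|\A(T)\setminus E|\big)=M_0\big(R(S)-\lambda_\R(S,E)\big).
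\end{equation}
So $\mathbf D_{S,E}$ has a minor of this order that is a nonzero multilinear polynomial, and all larger minors vanish. Multiply one such minor for each pair $(S,E)$. The product has degree at most $2^{K+N}<|\F|$ in each indeterminate, so it is nonzero at some point over $\F$. At this point, every $\mathbf D_{S,E}$ has rank \eqref{eq:match}. In particular, $\mathbf D$ has full row rank.

Given the stacked messages $\mathbf w$, the master node stores a uniformly random solution $\mathbf y$ of $\mathbf D\mathbf y=\mathbf w$. User $k$ decodes by applying its own rows, which involve only $Y_{\A_k}$. Since $\mathbf w$ is uniform, so is $\mathbf y$. Therefore $H(W_S|Y_E)=e\cdot\operatorname{rank}\mathbf D_{S,E}$, which is \eqref{eq:leak}.

If $\R$ satisfies \eqref{eq:poly}, then $\lambda_\R$ vanishes on $\PP$, so the code satisfies \eqref{eq:priv}. Every real tuple satisfying \eqref{eq:poly} is a limit from below of rational ones. This proves the achievability part of Theorem~\ref{thm:1}.

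\begin{IEEEproof}[Proof of Proposition~\ref{prop:1}]
We may assume that $t=0$ and that $\R$ is rational. Apply the construction to $\R+s\mathbf 1$. Write the message of user $k$ as $(W_k,Z_k)$, where $Z_k=\mathbf H_k\mathbf y$ comes from $M_0s$ of its rows. By adding minors to the product and enlarging $\F$, we can make $\mathbf H_k$ invertible on the columns of any $s$ nodes of $\A_k$.

Now condition on $Z_1=\dots=Z_K=0$. The messages $W_k$ stay uniform and independent, and user $k$ recovers any $s$ missing shares from $\mathbf H_k\mathbf y=0$. Before conditioning, $W_{[K]\setminus\{k\}}$, $Z_{[K]\setminus\{k\}}$ and $Y_{\A_k}$ are mutually independent, and $Z_k$ is a function of $Y_{\A_k}$. Hence $W_{[K]\setminus\{k\}}$ and $Y_{\A_k}$ remain independent after conditioning.
\end{IEEEproof}

\subsection{From Almost Entropic Functions to Codes}\label{sec:ent}

We use two lemmas. The first collects standard properties of type classes; see \cite{Chan}.

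\begin{lemma}\label{lem:type}
Let $(X_j)$ be finitely many finitely valued random variables with rational joint probabilities, and let $\ell$ be a multiple of the denominators. Let $(\tilde X_j)$ be uniform on the sequences of length $\ell$ whose joint empirical distribution is the law of $(X_j)$. For all index sets $\alpha,\beta$ and every possible value of $\tilde X_\beta$, the variable $\tilde X_\alpha$ is conditionally uniform on a set of size $q^{\ell H(X_\alpha|X_\beta)+o(\ell)}$, and this size does not depend on the value. Also, $\tilde X_\alpha$ takes at most $q^{\ell H(X_\alpha)}$ values. Every functional dependence among the $X_j$ holds among the $\tilde X_j$.
\end{lemma}

The second lemma turns approximate privacy into exact privacy for all pairs of a pattern at once. Its proof is in Appendix~\ref{app:fix}.

\begin{lemma}\label{lem:fix}
Let $P$ be a joint law of $W_k\in\mathcal W_k$, $k\in[K]$, and $Y_n$, $n\in[N]$, on finite alphabets. Put $\mathcal W_S=\prod_{k\in S}\mathcal W_k$. Suppose that
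\begin{equation}\label{eq:near}
\Big|P(w_S,y_E)-\frac{P(y_E)}{|\mathcal W_S|}\Big|\le\delta\,\frac{P(y_E)}{|\mathcal W_S|}
\end{equation}
for all $(S,E)\in\PP^+$ and all $w_S,y_E$. Then there is a law $P'\ge P/(1+3^{K+N}\delta)$ on the same alphabets under which $W_{[K]}$ is uniform and \eqref{eq:priv} holds.
\end{lemma}

We now prove the achievability part of Theorem~\ref{thm:2}. Let $t=0$, let $g$ satisfy \eqref{eq:g1}--\eqref{eq:g4}, and fix $\epsilon>0$. If $|\A_k|\le s$, then \eqref{eq:g3} gives $R_k=0$, and user $k$ has nothing to decode. So we need only consider nonempty sets $D$ in \eqref{eq:g3}.

\subsubsection{Exact decodability}
Take random variables whose joint entropies are within $\eta$ of $g$. Then $L$ independent copies give variables $X_k$ and $Z_n$, corresponding to $W_k$ and $Y_n$, whose joint entropies are within $\eta L$ of $Lg$. For each pair $(k,D)$ in \eqref{eq:g3}, we have $H(X_k|Z_D)\le2\eta L$.

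List the values of $X_k$ in decreasing order of conditional probability given $Z_D$, and let $J_{k,D}$ be the position of the actual value. Then $X_k$ is a function of $(Z_D,J_{k,D})$. Also $J_{k,D}\le1/P(X_k|Z_D)$, so $\mathbb E\log J_{k,D}\le2\eta L$. Gibbs' inequality with the distribution $6/(\pi^2j^2)$ gives $H(J_{k,D})\le4\eta L+1$.

Append all the variables $J_{k,D}$ to every $Z_n$. This changes each joint entropy by at most $K2^N(4\eta L+1)$. Choose $\eta$ small and $L$ large, and perturb the joint law to a rational one with the same support. Now all joint entropies are within $\epsilon L$ of $Lg$, and $X_k$ is a function of $Z_D$ for each $(k,D)$.

\subsubsection{Approximate privacy}
Pass to $\tilde X_k,\tilde Z_n$ as in Lemma~\ref{lem:type}, and put
\[
M=\lceil\ell L(1+\epsilon)\rceil,\qquad r_k=\lfloor\ell L\max(R_k-3\epsilon,0)\rfloor .
\]
By \eqref{eq:g1}, $Y_n=\tilde Z_n$ fits into one node. Let $W_k=\phi_k(\tilde X_k)$, where the values of the map $\phi_k$ are drawn independently and uniformly from $\mathrm{GF}(q)^{r_k}$.

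Take $(S,E)\in\PP^+$ and $k\in S$ with $r_k>0$, and put $S'=S\cap[k-1]$. By \eqref{eq:g2}, \eqref{eq:g4} and the chain rule, $g(W_k|W_{S'},Y_E)=R_k$. Hence $H(X_k|X_{S'},Z_E)\ge L(R_k-2\epsilon)$. For large $\ell$, given any value of $(\tilde X_{S'},Y_E)$, the variable $\tilde X_k$ is therefore uniform on at least $q^{r_k+\ell L\epsilon/2}$ points.

The number of these points that $\phi_k$ sends to a given $w_k$ is binomial, with mean at least $q^{\ell L\epsilon/2}$. By the Chernoff bound, it differs from its mean by more than a fraction $1/\ell$ with probability at most $2\exp(-q^{\ell L\epsilon/2}/(3\ell^2))$. There are only $\exp(O(\ell))$ such events in total, so we can fix maps $\phi_k$ for which none occurs.

Averaging over $\tilde X_{S'}$ shows that $P(w_k|w_{S'},y_E)$ lies between $(1-1/\ell)q^{-r_k}$ and $(1+1/\ell)q^{-r_k}$. This is also true when $r_k=0$. Multiplying over $k\in S$ gives \eqref{eq:near} with $\delta=(1+1/\ell)^K-1$.

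\subsubsection{Exact privacy}
Let $P'$ be the law given by Lemma~\ref{lem:fix}. The master node draws the shares from the conditional law of $Y_{[N]}$ given $W_{[K]}$ under $P'$. Then \eqref{eq:priv} holds. Decoding never fails on the support of $P$, so $P_e\le3^{K+N}\delta$, which tends to $0$ as $\ell\to\infty$. The rates tend to $\max(R_k-3\epsilon,0)/(1+\epsilon)$. Letting $\epsilon\to0$ gives $\R\in\C_{s,0}(\PP)$.

\subsection{Embedding the Almost Entropic Cone}\label{sec:emb}

We now construct the access sets of Theorem~\ref{thm:3} and show that $\R(h)$ lies in the capacity region whenever $h\in\cone_m$. Let $t=0$ and $s\ge1$. Throughout, $B$ ranges over the nonempty subsets of $[m]$, and $h(i)=h(\{i\})$.

\subsubsection{Readers and observers}
Both constructions have a set of \emph{core nodes} and two kinds of users. A \emph{reader} $u$ has access to the following nodes:
\begin{itemize}
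\item a set $V_u$ of core nodes;
\item its own \emph{pad set} $P_u$ of $(s+1)|V_u|$ nodes;
\item its own \emph{helper nodes}, of which there are $s-1$ if $u$ is of \emph{type I}, and $s$ if $u$ is of \emph{type II}.
\end{itemize}
An \emph{observer} has rate zero and has access to some core nodes and some pad sets. For a set $\U$ of readers, $P_\U$ is the union of their pad sets.

Suppose that random shares, each taking at most $q^M$ values, have been placed in the core nodes. Suppose also that each reader $u$ has a \emph{payload} $U_u$, which is a function of $Y_{V_u}$ and is uniform on its support. For type I, we require that $U_u$ take at most $q^M$ values and be a function of $Y_{V_u\setminus\{x\}}$ for every $x\in V_u$.

Identify the support of $U_u$ with a cyclic group. Draw $T_u$ uniformly from this group, independently of everything else, and set
\[
W_u=U_u+T_u .
\]
Store $s+1$ copies of $T_u$ in $P_u$. For type I, store $U_u$ in each helper. For type II, store in the helpers the $s$ parity symbols of a systematic MDS code over $\mathrm{GF}(q^M)$ with information symbols $Y_{V_u}$. Such a code exists for large $M$.

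\begin{lemma}\label{lem:pad}
The messages $W_u$ are independent and uniform, and each reader can decode in the presence of $s$ stragglers. Let $S$ be a set of readers and $E$ a set of nodes, and let $S_0=\{u\in S:P_u\cap E\ne\emptyset\}$. Suppose that the payloads of $S_0$ are mutually independent and jointly independent of the core and helper shares in $E$. Then $I(W_S;Y_E)=0$.
\end{lemma}
\begin{IEEEproof}
The messages are independent and uniform because the pads are. One copy of $T_u$ survives any $s$ erasures. A reader of type II recovers $Y_{V_u}$ from the MDS code. For a reader of type I, either a helper survives or at most one core node is missing. In all cases the reader obtains $U_u$, and hence $W_u$.

Given all the pads, $W_{S_0}$ is a shift of the payloads of $S_0$. It is therefore uniform and independent of $Y_E$. Each remaining message in $S$ is masked by a pad that is independent of $Y_E$ and of all other messages.
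\end{IEEEproof}

A reader sees no pad set but its own, so perfect privacy holds against every reader. Only the observers need to be checked.

Let $h\in\cone_m\cap[0,1]^{2^m-1}$. Apply Lemma~\ref{lem:type} to rational laws whose entropies approach $h$. This gives a sequence of families $X_1,\dots,X_m$, with $M\to\infty$, such that each $X_B$ is uniform on at most $q^M$ values and $H(X_B)/M\to h(B)$.

When a core node stores a variable with $n$ possible values, it also stores a fresh independent \emph{filler}, uniform on $\lfloor q^M/n\rfloor$ values. The entropy of the filler is between $M-\log n-1$ and $M-\log n$.

In each construction below, we check that the payloads meet the requirements above, that $H(U_u)/M$ tends to the listed rate, and that privacy holds against the observers. A limit point of the joint entropies divided by $M$ then satisfies \eqref{eq:g1}--\eqref{eq:g4} with the rates $\R(h)$. By Section~\ref{sec:ent}, $\R(h)$ lies in the capacity region.

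\subsubsection{Weak privacy}
The core nodes are $o$ and one node $a_B$ for each $B$. We write $a_i=a_{\{i\}}$. There is one observer, whose access set is the union of all pad sets. The readers are as follows.
\[
\begin{array}{l|c|l|l|l}
\text{one reader for}&\text{type}&V_u&\text{rate}&\text{payload}\\\hline
\text{each }B&\text{I}&\{a_B,o\}&h(B)&X_B\\
\text{each }i\in B,\ |B|\ge2&\text{I}&\{a_i,a_B\}&h(i)&X_i\\
\text{each }B&\text{II}&\{a_i:i\in B\}&h(B)+\sum_{i\in B}(1-h(i))&Y_{V_u}\\
\text{the whole core}&\text{II}&\text{all core nodes}&1+\sum_B(1-h(B))&Y_{V_u}
\end{array}
\]
Node $a_B$ stores $X_B$ and a filler. Node $o$ stores $X_{[m]}$ and a filler. Each payload of type I is a function of either of its two core nodes. Each payload of type II consists of some $X_B$ and independent fillers, so it is uniform and has the listed rate. The observer sees only pads, and weak privacy concerns one message at a time. Hence Lemma~\ref{lem:pad} gives weak privacy.

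\subsubsection{Perfect privacy}
Put $d=2^{m-1}$. The core has one node $b_B$ for each $B$. For each $i\in[m]$, it also has a group $G_i=\{c_i\}\cup\{c_{i,B}:B\ni i\}$ of $d+1$ nodes. Put $G_B=\bigcup_{i\in B}G_i$. The readers are as follows.
\[
\begin{array}{l|c|l|l|l}
\text{reader}&\text{type}&V_u&\text{rate}&\text{payload}\\\hline
u_{i,B}\ \ (i\in B)&\text{I}&G_i\cup\{b_B\}&h(i)&\kappa_{i,B}\\
u_i&\text{II}&G_i&(d+1)(1-h(i))&\text{the fillers of }G_i\\
u'_B&\text{II}&\{b_B\}&1-h(B)&\text{the filler of }b_B\\
v_B&\text{II}&G_B&h(B)&X_B
\end{array}
\]
Let $\U_i=\{u_i\}\cup\{u_{i,B}:B\ni i\}$, and let $\U$ be the set of all readers in the first three rows. For each $B$ and each $i\in B$, there are observers with the access sets
\[
O^1_{i,B}=(G_i\setminus\{c_{i,B}\})\cup P_{u_{i,B}},\qquad
O^2_{i,B}=\{b_B\}\cup P_{\U_i},\qquad
O^3_B=P_\U\cup P_{v_B}.
\]

Identify the support of $X_i$ with a cyclic group, and draw independent uniform keys $\kappa_{i,B}$ from it. Node $b_B$ stores $X_B$, node $c_{i,B}$ stores $\kappa_{i,B}$, and node $c_i$ stores $X_i+\sum_{B\ni i}\kappa_{i,B}$. Each also stores a filler. Every payload is then a uniform function of $Y_{V_u}$ with the listed rate. If $c_{i,B}$ is erased, then $u_{i,B}$ reads $X_i$ from $b_B$ and computes $\kappa_{i,B}$ from the rest of $G_i$. So the requirement for type I holds.

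We check the hypothesis of Lemma~\ref{lem:pad}, with $S$ the set of all readers.
\begin{itemize}
\item For $O^1_{i,B}$: since $X_i$ is uniform, the share of $c_i$ is independent of the keys. So $\kappa_{i,B}$ is independent of the shares of $G_i\setminus\{c_{i,B}\}$.
\item For $O^2_{i,B}$: the keys and fillers of $G_i$ and the share of $b_B$ are mutually independent.
\item For $O^3_B$: all keys, all fillers and $X_B$ are mutually independent.
\end{itemize}
Hence perfect privacy holds.

\section{The Converse Proofs}\label{sec:conv}

\subsection{Converse for Theorems~\ref{thm:1} and~\ref{thm:2}}

Consider a sequence of codes with $r_k/M\to R_k$ and $P_e\to0$. For $T\subseteq S$ and any $E$, Fano's inequality gives
\[
\sum_{k\in T}r_k-I(W_S;Y_E)\le H(W_T|Y_E)\le H(Y_{\A(T)\setminus E})+H(W_T|Y_{\A(T)})\le M|\A(T)\setminus E|+o(M).
\]
Thus $I(W_S;Y_E)\ge M\lambda_\R(S,E)-o(M)$. The left side vanishes for $(S,E)\in\PP^+$, which gives \eqref{eq:poly}. This completes the proof of Theorem~\ref{thm:1}.

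For Theorem~\ref{thm:2}, let $t=0$ and assume only that $I(W_S;Y_E)=o(M)$ for $(S,E)\in\PP$. The joint entropy functions of the codes, divided by $M$, are almost entropic and bounded. Any limit point $g$ satisfies \eqref{eq:g1}, \eqref{eq:g2} and \eqref{eq:g4}, and it satisfies \eqref{eq:g3} by Fano's inequality. These conditions force $R_k\le N$, so the set of pairs $(\R,g)$ that satisfy them is compact. Its projection is closed, and therefore contains the closure of the achievable tuples. This completes the proof of Theorem~\ref{thm:2}.

\subsection{Converse for Theorem~\ref{thm:3}}

Let $t=0$. Suppose that $\R(h)$ lies in the capacity region, and let $g$ satisfy \eqref{eq:g1}--\eqref{eq:g4}. We write a node in place of its share. Condition \eqref{eq:g4} remains true if $S$ and $E$ are replaced by subsets. Taking the helpers of a reader $u$ as stragglers, together with one core node for type I, we get
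\begin{align}
g(W_u|V_u,P_u)&=0&&\text{for type II},\label{eq:II}\\
g(W_u|V_u\setminus\{x\},P_u)&=0&&\text{for type I and every }x\in V_u.\label{eq:I}
\end{align}
We also use two Shannon-type facts, valid for every almost entropic function $f$:
\begin{align}
f(\xi|\alpha,\gamma)=0\ &\Longrightarrow\ f(\alpha|\xi,\gamma)=f(\alpha|\gamma)-f(\xi|\gamma),\label{eq:A}\\
f(\xi|\alpha,\gamma)=f(\xi|\beta,\gamma)=0\ &\Longrightarrow\ f(\xi|\gamma)\le I_f(\alpha;\beta|\gamma).\label{eq:B}
\end{align}

\subsubsection{Weak privacy}
Let $f$ be $g$ conditioned on all pad sets, and say that $\alpha$ \emph{determines} $\xi$ if $f(\xi|\alpha)=0$. We have $f(x)\le1$ for each core node $x$. Privacy against the observer gives $f(W_u)=R_u$ for each reader $u$. By \eqref{eq:II}, $f(V_u)\ge R_u$ for type II. By \eqref{eq:I}, the message of a reader of type I is determined by either of its two core nodes.

Let $\xi_B$ be the message of the type I reader with $V_u=\{a_B,o\}$, and write $\xi_i=\xi_{\{i\}}$. Since $o$ determines $\xi_B$, and by \eqref{eq:A},
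\begin{equation}\label{eq:w1}
f(a_B|o)\le f(a_B|\xi_B)\le1-h(B).
\end{equation}
The reader of the whole core gives
\[
1+\sum_B(1-h(B))\le f(o)+f\big((a_B)_B\,\big|\,o\big)\le 1+\sum_Bf(a_B|o)\le1+\sum_B(1-h(B)).
\]
Equality holds throughout. Hence $f(a_B|o)=1-h(B)$, and the nodes $a_B$ are independent given $o$. In particular,
\begin{equation}\label{eq:w2}
I_f(a_B;o)\le h(B),\qquad I_f(a_B;a_{B'}|o)=0\quad(B\ne B').
\end{equation}

We claim that $a_B$ determines $\xi_i$ whenever $i\in B$. This is clear if $|B|=1$. Otherwise, let $\zeta$ be the message of the type I reader with $V_u=\{a_i,a_B\}$. By \eqref{eq:B} and \eqref{eq:w2}, $f(\zeta|o)\le I_f(a_i;a_B|o)=0$. So the pair $(\zeta,\xi_i)$ is determined by $a_i$ and also by $o$. This gives
\[
f(\zeta,\xi_i)\le I_f(a_i;o)\le h(i)=f(\zeta).
\]
Thus $\zeta$ determines $\xi_i$. Since $a_B$ determines $\zeta$, the claim follows.

The family $(\xi_i)_{i\in B}$ is therefore determined by $a_B$ and also by $o$. By \eqref{eq:B} and \eqref{eq:w2}, $f((\xi_i)_{i\in B})\le h(B)$. On the other hand, the type II reader for $B$ and \eqref{eq:w1} give
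\[
h(B)+\sum_{i\in B}(1-h(i))\le f\big((a_i)_{i\in B}\big)\le f\big((\xi_i)_{i\in B}\big)+\sum_{i\in B}(1-h(i)).
\]
Hence $f((\xi_i)_{i\in B})=h(B)$ for every $B$. Since $f$ is almost entropic, $h\in\cone_m$.

\subsubsection{Perfect privacy}
Let $f=g(\cdot\,|P_\U,W_\U)$, and fix $B$. We show that $f(G_B)=h(B)$.

First, privacy against $O^3_B$ gives $g(W_{u'_B}|P_\U)=1-h(B)$. By \eqref{eq:II} and \eqref{eq:A},
\begin{equation}\label{eq:p1}
f(b_B)\le g(b_B|P_\U,W_{u'_B})\le h(B).
\end{equation}

Next, let $i\in B$, and put $u=u_{i,B}$, $c=c_{i,B}$ and $O=O^1_{i,B}$. Privacy gives $g(W_u|O)=h(i)$. Applying \eqref{eq:I} with $x=b_B$ and with $x=c$ gives $g(W_u|c,O)=g(W_u|b_B,O)=0$. Hence, by \eqref{eq:A},
\[
g(c|b_B,O)\le g(c|W_u,O)\le1-h(i).
\]
The other $d$ nodes of $G_i$ contribute at most $d$, so
\begin{equation}\label{eq:p2}
g(G_i|b_B,P_{\U_i})\le d+1-h(i).
\end{equation}
By \eqref{eq:II} and \eqref{eq:I}, $g(W_{\U_i}|G_i,P_{\U_i})=0$. Privacy against $O^2_{i,B}$ gives
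\[
g(W_{\U_i}|b_B,P_{\U_i})=d\,h(i)+(d+1)(1-h(i))=d+1-h(i).
\]
Now \eqref{eq:A} and \eqref{eq:p2} yield $g(G_i|b_B,P_{\U_i},W_{\U_i})=0$, and so $f(G_i|b_B)=0$. This holds for all $i\in B$, so \eqref{eq:p1} gives $f(G_B)\le h(B)$.

Finally, let $v=v_B$. Privacy against $O^3_B$ gives $g(W_\U,W_v|P_\U,P_v)=R(\U)+h(B)$. Since $g(W_\U)=R(\U)$, it follows that $f(W_v|P_v)\ge h(B)$. By \eqref{eq:II}, $f(G_B)\ge f(G_B|P_v)\ge f(W_v|P_v)\ge h(B)$.

Thus $f(G_B)=h(B)$ for every $B$. Regarding each group $G_i$ as one variable, we obtain $h\in\cone_m$. This completes the proof of Theorem~\ref{thm:3}.

\subsection{Proof of Corollary~\ref{cor:1}}

1) Yashfe \cite[Theorem~1]{Yashfe} proved that no algorithm decides, given $m$ and an integer vector $v$, whether $v\in\cone_m$. Vectors with a negative entry are outside the cone. Otherwise, $h=v/(1+\max_Bv(B))$ is a rational point of the unit cube, and $v\in\cone_m$ if and only if $\R(h)$ lies in the capacity region of Theorem~\ref{thm:3}. An algorithm for the capacity region would therefore decide Yashfe's problem.

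2) Mat\'u\v s \cite{Matus} proved that $\cone_4$ is not polyhedral. If the capacity region for $m=4$ were a polytope, then so would be $\cone_4\cap[0,1]^{15}$, and this set generates the cone $\cone_4$.

3) Rank functions of four subspaces satisfy Ingleton's inequality, while some entropy functions of four variables violate it \cite{HRSV}. Scale such a function to obtain $h\in\cone_4\cap[0,1]^{15}$. Then $\R(h)$ lies in the capacity region. Suppose that it were a limit of tuples achievable by linear codes. Then $g$ could be chosen as a limit of scaled rank functions of subspaces. The converse above obtains $h$ from $g$ by conditioning, grouping and restricting. For subspaces, these operations correspond to taking quotients, sums and subfamilies. So $h$ would satisfy Ingleton's inequality, a contradiction.

\section{Conclusion}

We determined the capacity region of DMUSS for arbitrary access sets, arbitrary privacy patterns, and any number of stragglers and adversarial nodes. Without faulty nodes, the region is an explicit polytope achieved by linear codes. With a single faulty node, it is in general nonpolyhedral and undecidable, and it requires nonlinear codes. Our characterization with faulty nodes allows a vanishing error probability, and we do not know whether it also holds for zero error. It would also be interesting to find the smallest number of users for which the region is not a polytope.

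\appendices
\section{Proof of Lemma~\ref{lem:fix}}\label{app:fix}

\begin{IEEEproof}
Regard a pair $(S,E)$ as a subset of the $K+N$ coordinates. Let $\mathcal F$ be the family of all subsets of members of $\PP^+$. For $F=(S,E)\in\mathcal F$, let $P_F$ be the marginal of $P$ on $F$. Let $Q_F$ be the product of the uniform law on $\mathcal W_S$ and the law of $Y_E$ under $P$, and put $\mu_F=Q_F-P_F$.

For $F'\subseteq F$, the marginals of $Q_F$ and $\mu_F$ on $F'$ are $Q_{F'}$ and $\mu_{F'}$. Summing \eqref{eq:near} over the omitted coordinates therefore gives
\begin{equation}\label{eq:dom}
|\mu_F|\le\delta Q_F\quad\text{pointwise},\qquad\forall F\in\mathcal F.
\end{equation}

For each coordinate $j$, fix a probability law $\pi_j$. It is uniform for a message coordinate and arbitrary for a share coordinate. Extend $\mu_F$ and $Q_F$ to signed measures $\hat\mu_F$ and $\hat Q_F$ on all coordinates by multiplying them by $\prod_{j\notin F}\pi_j$. Define
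\[
\nu=\sum_{G\in\mathcal F}\sum_{F\subseteq G}(-1)^{|G\setminus F|}\hat\mu_F,\qquad
\rho=\delta\sum_{G\in\mathcal F}\sum_{F\subseteq G}\hat Q_F .
\]
By \eqref{eq:dom}, $\nu+\rho\ge0$. The total mass of $\rho$ is $c\delta$, where $c\le3^{K+N}$ is the number of terms in its sum. The total mass of $\nu$ is zero, since this is true of every $\hat\mu_F$. Hence
\[
P'=\frac{P+\nu+\rho}{1+c\delta}
\]
is a probability law, and $P'\ge P/(1+3^{K+N}\delta)$.

Fix $F_0=(S,E)\in\PP^+$. The marginal of $\hat\mu_F$ on $F_0$ is $\mu_{F\cap F_0}\times\prod_{j\in F_0\setminus F}\pi_j$, which depends only on $F\cap F_0$. If $G\not\subseteq F_0$, choose $j\in G\setminus F_0$. Adding or removing $j$ pairs the sets $F\subseteq G$, and the marginals of the paired terms in $\nu$ cancel. The remaining sets $G$ are exactly the subsets of $F_0$. Among their terms, the total coefficient of $\hat\mu_F$ is $\sum_{G:F\subseteq G\subseteq F_0}(-1)^{|G\setminus F|}$. This equals $1$ if $F=F_0$ and $0$ otherwise.

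The marginal of $\nu$ on $F_0$ is thus $\mu_{F_0}$, and the marginal of $P+\nu$ is $Q_{F_0}$. Each $\hat Q_F$ is the product of the uniform law on all messages and a law on the shares. Therefore the marginal of $P'$ on $F_0$ is the product of the uniform law on $\mathcal W_S$ and a law of $Y_E$. For $F_0\in\PP$ this is \eqref{eq:priv}, and for $F_0=([K],\emptyset)$ it says that the messages are jointly uniform.
\end{IEEEproof}

\end{document}
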